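\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\ip}[1]{\langle #1 \rangle}
\def\D{\mathbb{D}}
\def\C{\mathbb{C}}
\def\U{\mathbb{H}}
\def\M{\mathcal{M}}
\def\W{\mathcal{W}}
\def\HH{\mathcal{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Wandering subspaces]{Wandering subspaces of multiplication operators on the Bergman space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite Blaschke product $\phi$, we answer a question of Carswell, Duren and Stessin: is every invariant subspace $\M$ of the multiplication operator $M_\phi$ on the Bergman space generated by $\M\ominus\phi\M$? The answer is yes if $\phi$ has order one or two. If $\phi$ has order at least three, the answer is no for every Frostman shift $(\phi-a)/(1-\bar a\phi)$ with $|a|$ close enough to $1$. For $(z^n-a)/(1-\bar az^n)$ the answer is yes exactly when $(n-1)|a|\le 1$. In particular it is yes for $z^n$.
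\end{abstract}

\maketitle

\section{Introduction}

Write $\D$ for the open unit disk and $dA=dx\,dy/\pi$. The analytic functions in $L^2(\D,dA)$ form the Bergman space $L^2_a$, whose reproducing kernels are $K_w(z)=(1-z\bar w)^{-2}$. A bounded analytic function $\phi$ acts on $L^2_a$ by
$$M_\phi h=\phi h .$$

Beurling's theorem \cite{Beu} implies that an invariant subspace $\M$ of the shift on the Hardy space is generated by its wandering subspace $\M\ominus z\M$. Richter \cite{Ric} proved the same statement for the Dirichlet space. For the Bergman space it is the theorem of Aleman, Richter and Sundberg \cite{ARS}.

Let $[X]$ denote the smallest closed $M_\phi$-invariant subspace containing $X$. We say that $\phi$ has the \emph{wandering property} if
$$\M=[\M\ominus\phi\M]$$
for every closed subspace $\M$ invariant under $M_\phi$. On the Hardy space every nonconstant inner function has this property, by the Wold decomposition; see \cite{KLS} for other symbols. On the Bergman space, Carswell, Duren and Stessin \cite{CDS} found infinite Blaschke products without it. They left open the case of a Blaschke product of finite order $n$,
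$$\phi(z)=c\prod_{j=1}^n\frac{z-b_j}{1-\bar b_jz},\qquad |c|=1,\quad b_j\in\D .$$

\begin{question}\label{q}
Do finite Blaschke products have the wandering property on $L^2_a$?
\end{question}

The closest earlier work is that of Gallardo-Guti\'errez, Partington and Seco \cite{GPS}, who record the question as open. They proved that each finite Blaschke product has the property for a suitable equivalent norm. For the usual norms they treated $z^n$ in a range of Dirichlet type spaces, which does not reach $L^2_a$ when $n\ge2$. Seco \cite{Sec} showed that the property can fail for $z^n$ in other spaces of this scale. We know of no later answer to Question \ref{q}.

Our main result answers the question in every order. For $a\in\D$ let
$$\phi_a=\frac{\phi-a}{1-\bar a\phi}$$
be the Frostman shift of $\phi$.
\begin{itemize}
\item Every Blaschke product of order $1$ or $2$ has the wandering property (Corollary \ref{two}).
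\item If $\phi$ is any Blaschke product of order $n\ge3$, then $\phi_a$ fails to have it for all $a$ sufficiently close to the unit circle (Theorem \ref{three}).
\item The function $(z^n-a)/(1-\bar az^n)$ has it if and only if $(n-1)|a|\le1$ (Theorem \ref{uni}).
\end{itemize}
Composition on the right with an automorphism of $\D$ does not affect the property, so requiring $\phi(0)=0$ would not change the answer.

There are two ingredients. The first is an elementary use of local inverses, which appear in the work of Douglas, Sun and Zheng \cite{DSZ} on reducing subspaces, which builds on that of Thomson \cite{Tho} and Cowen \cite{Cow}. One describes $M_\phi^*$ on the span of the reproducing kernels at the local inverses of $\phi$. We use a rotation, a special case of their operators, to diagonalize the problem when $\phi$ has one critical point. For general $\phi$ we continue the local inverses to the unit circle, where a residue separates order two from all higher orders. The idea that an unexpected zero of a reproducing kernel obstructs a Beurling-type theorem goes back to Hedenmalm and Zhu \cite{HZ}.

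The second ingredient is an operator inequality. Shimorin \cite{Shi} reproved the theorem of \cite{ARS} from the condition that
$$S=(T^*T)^{-1}+TT^*-2I$$
is negative semidefinite. For $T=M_\phi$ this operator is positive of rank $n-1$, so his condition fails whenever $n\geq 2$. We keep his Cauchy dual and the concavity argument of \cite{Ric}, \cite{Shi}, and prove a criterion for positive $S$. It leads to an $(n-1)\times(n-1)$ matrix $A_\phi$. The wandering property holds if the numerical radius of $A_\phi$ is at most $1$, and fails if its spectral radius exceeds $1$ (Theorem \ref{matrix}). We do not obtain a necessary and sufficient condition for an individual $\phi$ when $A_\phi$ is not normal.

\section{Local inverses and wandering subspaces}

Let $\phi$ be a Blaschke product of order $n\geq 1$ and let $T=M_\phi$. Then $T$ is a contraction and is bounded below. Since $T^*K_w=\overline{\phi(w)}K_w$, the powers $T^{*j}$ tend to $0$ strongly. Each of $\phi$ and $\phi_a$ is a uniform limit of polynomials in the other. Hence they have the same invariant subspaces $\M$, and $\phi_a\M=(T-a)\M$.

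If $\tau$ maps a domain conformally onto $\D$, then $f\mapsto\tau'\,f\circ\tau$ is a unitary operator between the Bergman spaces, and it carries $M_\phi$ to $M_{\phi\circ\tau}$. So the wandering property is conformally invariant.

Near a point that is not a critical value, $\phi^{-1}$ has $n$ analytic branches $\sigma_1,\dots,\sigma_n$. The functions $\rho_i=\sigma_i\circ\phi$ are the local inverses of \cite{DSZ}; they satisfy $\phi\circ\rho_i=\phi$. The branches continue along every path that avoids the critical values, and continuation along a loop permutes them. Since $\phi'$ has no zeros on the unit circle, they also continue across the circle and remain distinct there.

For $\lambda\in\D$ put
$$\W_\lambda=\ker(T-\lambda)^* .$$
This space has dimension $n$, and its orthogonal complement is $(\phi-\lambda)L^2_a$. If $\lambda$ is not a critical value, then
\begin{equation}\label{span}
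\W_\lambda=\operatorname{span}\{K_{\sigma_1(\lambda)},\dots,K_{\sigma_n(\lambda)}\}.
\end{equation}
All our counterexamples come from the following lemma, in which $e=0$ is allowed.

\begin{lem}\label{obst}
Let $a,\lambda,\omega\in\D$ with $\omega\ne a$ and $\omega\neq\lambda$, and let $e\in\W_\omega$. Suppose that some nonzero $g\in\W_\lambda+\C e$ is orthogonal to $\W_a+\C e$. Then the wandering property fails for both $\phi_a$ and $\phi_\lambda$ on the invariant subspace $\M=\{e\}^\perp$.
\end{lem}

\begin{proof}
The space $\M$ is invariant because $T^*e=\bar\omega e$, and it contains $g$. Since $(T-\lambda)^*g\in\C e$, we have $\ip{Tv,g}=\lambda\ip{v,g}$ for all $v\in\M$.

Let $v\in\M\ominus(T-a)\M$. Then $(T-a)^*v=ce$ for a constant $c$, so $v-c(\bar\omega-\bar a)^{-1}e\in\W_a$. Thus $\ip{v,g}=0$, and $\ip{T^jv,g}=\lambda^j\ip{v,g}=0$ for all $j\geq0$. Hence $g$ is orthogonal to $[\M\ominus\phi_a\M]$.

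The spaces $\W_\lambda+\C e$ and $\W_a+\C e$ have the same finite dimension. So the hypothesis is symmetric in $a$ and $\lambda$, and the conclusion holds for $\phi_\lambda$ as well.
\end{proof}

Suppose that $e\ne0$ and that $a$ is not a critical value. Let $u_0,\dots,u_n$ be a basis of $\W_\lambda+\C e$. By \eqref{span}, the hypothesis of the lemma is the vanishing of the determinant whose $j$th column is
\begin{equation}\label{det}
\bigl(u_j(\sigma_1(a)),\dots,u_j(\sigma_n(a)),\ip{u_j,e}\bigr).
\end{equation}
This determinant is locally analytic in $a$, and continuation along a loop changes at most its sign. We will locate one of its zeros in Section \ref{high}.

\section{An operator inequality}

In this section $T$ is any contraction on a Hilbert space that is bounded below and satisfies $T^{*j}\to0$ strongly. Put
$$R=T(T^*T)^{-1},\qquad S=(T^*T)^{-1}+TT^*-2I .$$
The operator $R$ is the Cauchy dual of \cite{Shi}. We have $T^*R=I$ and
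\begin{equation}\label{Sform}
\ip{Sf,f}=\|Rf\|^2+\|T^*f\|^2-2\|f\|^2 .
\end{equation}

\begin{thm}\label{abstract}
Suppose that
\begin{equation}\label{hyp}
|\ip{Sf,Rf}|\le\ip{Sf,f}\qquad\text{for all } f .
\end{equation}
Then every closed invariant subspace $\M$ of $T$ is generated by $\M\ominus T\M$.
\end{thm}

\begin{proof}
Let $\W=\M\ominus T\M$ and $\mathcal N=\M\ominus[\W]$. We must show that $\mathcal N=\{0\}$. Let $C=P_\M T^*|_\M$ be the adjoint of $T|_\M$, where $P_\M$ is the orthogonal projection onto $\M$. Then $\mathcal N\subset T\M$ and $C\mathcal N\subset\mathcal N$.

Since $T|_\M$ is bounded below, $C$ is onto, and its kernel is $\W$. So each $g\in\mathcal N$ equals $Cg'$ for some $g'\in T\M$. For $w\in\W$ and $i\geq0$ we have $\ip{g',w}=0$ and $\ip{g',T^{i+1}w}=\ip{g,T^iw}=0$. Hence $g'\in\mathcal N$.

Therefore any $g_0\in\mathcal N$ belongs to a two-sided sequence with
$$g_j\in T\M,\qquad Cg_{j+1}=g_j\qquad(j\in\mathbb Z).$$
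As $\M^\perp$ is invariant under $T^*$, we have $g_{-j}=P_\M T^{*j}g_0$ for $j\ge0$. Thus $g_j\to0$ as $j\to-\infty$. Define
$$p_j=T^*g_{j+1},\qquad d_j=p_j-g_j\in\M^\perp .$$
These also tend to $0$ as $j\to-\infty$.

Write $g_{j+1}=Tm_j$ with $m_j\in\M$. Then $(T^*T)^{-1}p_j=m_j$ and $Rp_j=g_{j+1}$, so
\begin{equation}\label{dj}
d_j=p_j-Rp_{j-1}.
\end{equation}
Also $T^*p_j=g_{j-1}+d_{j-1}+T^*d_j$. The vectors $d_j$ and $T^*d_j$ are orthogonal to $m_j$, $g_j$ and $g_{j-1}$. Hence
$$\ip{Sp_j,d_j}=\ip{d_{j-1},T^*d_j}+\|T^*d_j\|^2-2\|d_j\|^2 .$$
Since $T$ is a contraction, this gives
\begin{equation}\label{upper}
\re\ip{Sp_j,d_j}\le\tfrac12\|d_{j-1}\|^2-\tfrac12\|d_j\|^2 .
\end{equation}

Now we use \eqref{hyp}. It implies $\re\ip{Sf,f-\zeta Rf}\ge0$ for $|\zeta|=1$. Take integers $k<l$, real numbers $c_k,\dots,c_l$, and $f=\sum_{j=k}^lc_j\zeta^jp_j$. Put $s_j=\ip{Sp_j,p_j}\geq0$. Averaging over $\zeta$ gives
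\begin{equation}\label{lower}
\sum_{j=k}^lc_j^2s_j\ \ge\ \sum_{j=k+1}^lc_jc_{j-1}\re\ip{Sp_j,Rp_{j-1}} .
\end{equation}
With all $c_j=1$, we obtain from \eqref{dj} and \eqref{upper} that
$$0\le s_k+\sum_{j=k+1}^l\re\ip{Sp_j,d_j}\le s_k+\tfrac12\|d_k\|^2-\tfrac12\|d_l\|^2 .$$
Letting $k\to-\infty$ shows that $d_l=0$ for every $l$.

Thus $p_j=g_j=Rp_{j-1}$, and so $\ip{Sp_j,Rp_{j-1}}=s_j$. Apply \eqref{lower} again, with $c_l=1/2$ and all other $c_j=1$. It gives $s_l\le4s_k$, and letting $k\to-\infty$ shows that $s_l=0$. By \eqref{Sform},
$$\|g_{j+1}\|^2+\|g_{j-1}\|^2-2\|g_j\|^2=0\qquad(j\in\mathbb Z).$$
So $\|g_j\|^2$ is an affine function of $j$ that tends to $0$ at $-\infty$. Hence $g_0=0$.
\end{proof}

\section{Matrix representation of the defect}

We return to $T=M_\phi$ and reduce \eqref{hyp} to a condition on a matrix. Write $\phi=P/Q$, where $Q=\prod_j(1-\bar b_jz)$ and $P$ has degree $n$. The function
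$$k(z,w)=\frac{1-\phi(z)\overline{\phi(w)}}{1-z\bar w}$$
is the reproducing kernel of the model space $H^2\ominus\phi H^2=\{p/Q:\deg p\le n-1\}$. Let $\HH$ be the Hilbert space with reproducing kernel $k(z,w)^2$. It is spanned by the products of two elements of the model space, so
$$\HH=\{p/Q^2:\deg p\le2n-2\}.$$
Put
$$V=\{p/Q:\deg p\le n-2\}\subset\HH .$$
Then $\dim V=n-1$, and $\phi V$ is the set of functions in $\HH$ that are divisible by $\phi$. Inner products without a subscript are those of $L^2_a$.

\begin{lem}\label{defect}
We have $\HH\ominus\phi V=\W_0$. For each $f\in L^2_a$, the function $x=Sf$ lies in $V$, and
$$\ip{f,Sf}=\|\phi x\|_\HH^2,\qquad\ip{Rf,Sf}=\ip{\phi x,x}_\HH .$$
\end{lem}

\begin{proof}
Let $\Delta=I-2TT^*+T^2T^{*2}$. Then $\Delta K_w=k(\cdot,w)^2$. Hence $\Delta$ has range $\HH$, and
\begin{equation}\label{pair}
\ip{\Delta f,h}_\HH=\ip{f,h}\qquad(f\in L^2_a,\ h\in\HH).
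\end{equation}
Indeed, this holds for $f=K_w$, and such functions span a dense subspace.

If $v\in\W_0$, then $\Delta v=v$. So $v\in\HH$, and by \eqref{pair} it is orthogonal to $\phi V$ in $\HH$. Counting dimensions proves the first assertion.

The projection onto $\phi L^2_a$ is $T(T^*T)^{-1}T^*$. Therefore $TST^*=\Delta-P_{\W_0}$. Apply this to $Rf$, which is orthogonal to $\W_0$ and satisfies $T^*Rf=f$. We get
$$\phi x=\Delta Rf\in\HH ,$$
so $x\in V$. Finally, \eqref{pair} gives $\|\phi x\|^2_\HH=\ip{Rf,\phi x}=\ip{f,x}$ and $\ip{\phi x,x}_\HH=\ip{Rf,x}$.
\end{proof}

In particular $S\ge0$, and $TST^*=\Delta-P_{\W_0}$ shows that $S$ has rank $n-1$. Give $V$ the inner product $(x,y)=\ip{\phi x,\phi y}_\HH$, and define $A_\phi:V\to V$ by
$$(A_\phi x,y)=\ip{x,\phi y}_\HH .$$

\begin{thm}\label{matrix}
Let $\phi$ be a finite Blaschke product.
\begin{enumerate}
\item If $|(A_\phi x,x)|\le(x,x)$ for all $x\in V$, then $\phi$ has the wandering property.
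\item If $A_\phi$ has an eigenvalue of modulus greater than $1$, then $[\W_0]\ne L^2_a$, so $\phi$ does not have the wandering property.
\end{enumerate}
In particular, if $A_\phi$ is normal, then $\phi$ has the wandering property if and only if $\|A_\phi\|\le1$.
\end{thm}

\begin{proof}
By Lemma \ref{defect}, the assumption in (1) implies \eqref{hyp}, and Theorem \ref{abstract} applies.

For (2), suppose that $x=\lambda A_\phi x$ with $x\ne0$ and $|\lambda|<1$. Then $g=(\phi-\lambda)x$ is orthogonal to $\phi V$ in $\HH$. So $g$ is a nonzero element of $\W_0$. It is orthogonal to $\W_\lambda$ in $L^2_a$, because it is divisible by $\phi-\lambda$. Now apply Lemma \ref{obst} with $e=0$.
\end{proof}

\section{Blaschke products with one critical point}

In \cite{DSZ} an operator $f\mapsto\sum_\rho\rho'\,f\circ\rho$ is attached to each class of local inverses under analytic continuation. These operators commute with $T$ and $T^*$. When $\phi$ has a single critical point, each class has one element, and there are enough of these operators to diagonalize $A_\phi$.

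\begin{thm}\label{uni}
Let $n\ge1$ and $a\in\D$. The Blaschke product
$$\phi(z)=\frac{z^n-a}{1-\bar az^n}$$
has the wandering property if and only if $(n-1)|a|\le1$.
\end{thm}

\begin{proof}
After rotations we may assume that $0\le a<1$. The local inverses are $z\mapsto\eta^jz$, where $\eta=e^{2\pi i/n}$. The corresponding operators are the powers of
$$\mathcal Ef(z)=\eta f(\eta z).$$
The operator $\mathcal E$ is unitary on $L^2_a$ and commutes with $T$, hence with $\Delta$. By \eqref{pair} it is also unitary on $\HH$. The functions
$$x_j=\frac{z^{j-1}}{1-az^n}\qquad(1\le j\le n-1)$$
form a basis of $V$. Both $x_j$ and $\phi x_j$ are eigenvectors of $\mathcal E$ with eigenvalue $\eta^j$. Thus the $x_j$ are orthogonal eigenvectors of $A_\phi$, and $A_\phi$ is normal.

To find the eigenvalues, note that
$$k(z,w)^2=\frac{(1-a^2)^2\bigl(1+z\bar w+\dots+(z\bar w)^{n-1}\bigr)^2}{(1-az^n)^2(1-a\bar w^n)^2}.$$
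So the functions $h_l=(1-a^2)z^l(1-az^n)^{-2}$, $0\le l\le 2n-2$, are orthogonal in $\HH$, and
$$\|h_{j-1}\|^2_\HH=\frac1j,\qquad\|h_{n+j-1}\|_\HH^2=\frac1{n-j}\qquad(1\le j\le n-1).$$
We have
$$(1-a^2)x_j=h_{j-1}-ah_{n+j-1},\qquad(1-a^2)\phi x_j=-ah_{j-1}+h_{n+j-1}.$$
Hence the eigenvalue belonging to $x_j$ is
$$\frac{\ip{x_j,\phi x_j}_\HH}{\|\phi x_j\|_\HH^2}=-\frac{na}{j+(n-j)a^2}.$$
Since $j+(n-j)a^2-na=(1-a)\bigl(j-(n-j)a\bigr)$, its modulus is at most $1$ exactly when $(n-j)a\le j$. The strongest of these conditions is the one for $j=1$. Now apply Theorem \ref{matrix}.
\end{proof}

{\bf Remark.} The negative part can be checked by hand. Take
$$\phi(z)=\frac{3z^3-2}{3-2z^3},\qquad g(z)=\frac{3z^3-2}{(4+3z^3)^2}.$$
Then $g$ is a multiple of the sum of the kernels $K_w$ with $w^3=-3/4$, so it is an eigenvector of $T^*$. It also vanishes at the zeros of $\phi$. Hence it is orthogonal to $\phi^j\W_0$ for all $j\geq0$.

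\begin{cor}\label{two}
Every Blaschke product of order $1$ or $2$ has the wandering property.
\end{cor}

\begin{proof}
A Blaschke product of order $2$ has a critical point in $\D$. Composing on the right with a suitable automorphism, we move this point to $0$ and bring $\phi$ to the form $(z^2-a)/(1-\bar az^2)$. A Blaschke product of order $1$ is reduced to $z$ in the same way. Theorem \ref{uni} covers both cases.
\end{proof}

For order $1$ this recovers the theorem of \cite{ARS}.

\begin{cor}
Let $n\ge3$. Among Blaschke products of order $n$, the wandering property holds on a neighborhood of $z^n$, and it fails on a nonempty open set.
\end{cor}

\begin{proof}
The coefficient matrix of $k(z,w)^2$ in the basis $z^l/Q^2$ is invertible and depends continuously on the zeros of $\phi$. So the numerical radius and the spectral radius of $A_\phi$ are continuous in $\phi$. The proof of Theorem \ref{uni} shows that $A_{z^n}=0$ and that the spectral radius exceeds $1$ for some $\phi$. Apply Theorem \ref{matrix}.
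\end{proof}

\section{Blaschke products of order at least three}\label{high}

In this section $\phi$ is an arbitrary Blaschke product of order $n\ge3$, and $m=n-1$. We study the determinant \eqref{det} as $\lambda$ approaches a point $\zeta$ of the unit circle.

Choose conformal maps $\tau_1$ from $\D$ onto the upper half-plane $\U$ and $\tau_2$ from $\U$ onto $\D$ such that $\tau_1(\zeta)=\infty$ and $\phi(\tau_2(\infty))=\zeta$. Then $\psi=\tau_1\circ\phi\circ\tau_2$ is a real rational function of degree $n$ that preserves $\U$ and fixes $\infty$. Adjusting $\tau_1$ by an affine map, we may write
$$\psi(z)=z-\sum_{j=1}^m\frac{c_j}{z-t_j},\qquad c_j>0,\quad t_1<\dots<t_m .$$

We transfer everything to the Bergman space of $\U$, whose kernels are $-(z-\bar w)^{-2}$. From now on the $\sigma_i$ are the branches of $\psi^{-1}$, and the spaces $\W_\lambda$ are indexed by $\lambda\in\U$. For large $|\lambda|$, the equation $\psi(y)=\bar\lambda$ has one root $y_0$ near $\infty$ and one root $y_j$ near each $t_j$. By \eqref{span}, $\W_\lambda$ has the basis
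\begin{equation}\label{basis}
\frac{y_0^2}{(z-y_0)^2},\quad\frac1{(z-y_1)^2},\ \dots,\ \frac1{(z-y_m)^2}.
\end{equation}
As $\lambda\to\infty$, this basis converges locally uniformly on $\U$ to the displayed basis of
$$\W_\infty=\operatorname{span}\{1,(z-t_1)^{-2},\dots,(z-t_m)^{-2}\}.$$

For $\beta\in\C^m$ put $G_\beta(z)=\sum_j\beta_j/(z-t_j)$. Define a real $m\times m$ matrix $B$ by
$$(B\beta)_j=\Res_{z=t_j}\psi(z)G_\beta(z).$$
Comparing principal parts gives
\begin{equation}\label{B}
(\psi-\alpha)G_\beta-G_{(B-\alpha)\beta}\in\W_\infty\qquad(\alpha\in\C).
\end{equation}
Next consider
$$\kappa(z,w)=\frac{\psi(z)-\psi(w)}{z-w}=1+\sum_{j=1}^m\frac{c_j}{(z-t_j)(w-t_j)}.$$
Squaring and using partial fractions, we find
\begin{equation}\label{N}
\kappa(z,w)^2=1+\sum_j\frac{c_j^2}{(z-t_j)^2(w-t_j)^2}+\sum_{j,l}\frac{N_{jl}}{(z-t_j)(w-t_l)},
\end{equation}
where $N$ is the real positive definite matrix given by
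$$\beta^*N\beta=2\sum_jc_j|\beta_j|^2+2\sum_{j<l}\frac{c_jc_l}{(t_j-t_l)^2}|\beta_j-\beta_l|^2 .$$

The assumption $n\ge3$ enters through the next lemma.

\begin{lem}\label{nonsym}
The matrix $BN$ is not symmetric.
\end{lem}

\begin{proof}
By \eqref{N}, $(BN)_{jl}$ is the iterated residue of $\psi(z)\kappa(z,w)^2$ at $w=t_l$ and $z=t_j$. Since $\kappa$ is symmetric,
$$(BN)_{12}-(BN)_{21}=\Res_{z=t_1}\Res_{w=t_2}\frac{(\psi(z)-\psi(w))^3}{(z-w)^2}.$$
Only the terms $-3\psi(z)^2\psi(w)$ and $3\psi(z)\psi(w)^2$ of the numerator contribute. Put $d=t_1-t_2$, and let
$$r_j=t_j-\sum_{l\ne j}\frac{c_l}{t_j-t_l}$$
be the constant term of $\psi$ at $t_j$. The iterated residue equals
$$-6c_1c_2\Bigl(\frac{c_1+c_2}{d^3}+\frac{r_1-r_2}{d^2}\Bigr)=-\frac{6c_1c_2}{d}\Bigl(1+\sum_{l>2}\frac{c_l}{(t_1-t_l)(t_2-t_l)}\Bigr).$$
Every term in the last parenthesis is positive, so the residue is not zero.
\end{proof}

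\begin{lem}\label{pole}
There are $\xi\in\C^m$ and a pole $\alpha_0$ of
$$F(\alpha)=\xi^*(B-\alpha)^{-1}N\xi ,$$
with leading term $\gamma(\alpha-\alpha_0)^{-\ell}$, such that either $\alpha_0\in\U$, or $\alpha_0$ is real and $\im\gamma>0$.
\end{lem}

\begin{proof}
For an eigenvalue $\alpha_0$ of $B$, let $E\ne0$ be the leading Laurent coefficient of $(B-\alpha)^{-1}$ at $\alpha_0$. If the real matrix $B$ has a nonreal eigenvalue, it has one in $\U$. In that case any $\xi$ with $\xi^*EN\xi\ne0$ will do.

Suppose that all eigenvalues are real. Then every $E$ is real. If some $EN$ is not symmetric, then $\xi^*EN\xi$ is not real for some $\xi$. Replacing $\xi$ by $\bar\xi$ if necessary, we make its imaginary part positive.

In the remaining case every $E$ is self-adjoint for the inner product defined by $N^{-1}$. At a multiple pole we would have $E^2=0$, and hence $E=0$. So all poles are simple, and $B$ is a real linear combination of the matrices $E$. Then $BN$ is symmetric, contrary to Lemma \ref{nonsym}.
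\end{proof}

\begin{thm}\label{three}
Let $\phi$ be a Blaschke product of order $n\ge3$. There is $r<1$ such that, whenever $r<|a|<1$, the wandering property fails for $\phi_a$ on an invariant subspace of codimension one.
\end{thm}

\proof
By compactness of the circle, it suffices to treat all $a\in\D$ near a given point $\zeta$ of the circle. In the notation above, these correspond to all $\lambda\in\U$ of large modulus. Fix $\xi$, $F$, $\alpha_0$, $\gamma$ and $\ell$ as in Lemma \ref{pole}, and fix a real number $x>\re\alpha_0$.

{\bf Step 1.} \emph{The vector $e$.} The branches of $\psi^{-1}$ continue analytically to $x$. Their values there are real, distinct, and different from the $t_j$. For $\omega\in\U$ near $x$, put $\omega_i=\sigma_i(\omega)$ for $1\le i\le m$. The equations
$$\sum_{i=1}^m\frac{\epsilon_i}{\bar\omega_i-t_j}=\xi_j\qquad(1\le j\le m)$$
have an invertible Cauchy matrix, also at $\omega=x$. So they determine a vector $\epsilon$ that has a nonzero limit as $\omega\to x$. Define
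$$e(z)=\sum_{i=1}^m\frac{\epsilon_i}{(z-\bar\omega_i)^2}\in\W_\omega,\qquad\Lambda(g)=\sum_{i=1}^m\bar\epsilon_i\,g(\omega_i).$$
Then $\Lambda(G_\beta)=\xi^*\beta$, and $\Lambda(g)=-\ip{g,e}$ for $g$ in the Bergman space. In the sum
$$\|e\|^2=-\sum_{i,l}\frac{\bar\epsilon_i\epsilon_l}{(\omega_i-\bar\omega_l)^2}$$
the terms with $i\ne l$ stay bounded as $\omega\to x$, while the sum of the diagonal terms tends to $+\infty$. So $\|e\|\to\infty$.

Since $(\psi-\bar\omega)^2e=\sum_i\epsilon_i\kappa(\cdot,\bar\omega_i)^2$, formula \eqref{N} gives
\begin{equation}\label{e}
(\psi-\bar\omega)^2e-G_{N\xi}\in\W_\infty .
\end{equation}

{\bf Step 2.} \emph{The determinant at $\lambda=\infty$.} Let $\alpha\in\U$ be neither a critical value of $\psi$ nor an eigenvalue of $B$. Let $D_\lambda(\alpha)$ be the determinant \eqref{det} formed from the basis \eqref{basis} followed by $e$, with $\Lambda$ in the last row. Let $D_\infty(\alpha)$ be its limit as $\lambda\to\infty$. Let $\delta(\alpha)$ be the minor of $D_\infty(\alpha)$ obtained by deleting the last row and column.

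An element of $\W_\infty$ that vanishes at all $\sigma_i(\alpha)$ has the form $(\psi-\alpha)G_\beta$. By \eqref{B} we then have $(B-\alpha)\beta=0$, so the element is zero. Thus $\delta(\alpha)\ne0$.

Now put $\beta=(B-\alpha)^{-1}N\xi$ and
$$g_\alpha=(\psi-\alpha)\bigl(G_\beta-(\psi+\alpha-2\bar\omega)e\bigr).$$
This function vanishes at all $\sigma_i(\alpha)$. Since
$$(\psi-\alpha)(\psi+\alpha-2\bar\omega)=(\psi-\bar\omega)^2-(\alpha-\bar\omega)^2,$$
\eqref{B} and \eqref{e} show that $g_\alpha-(\alpha-\bar\omega)^2e\in\W_\infty$. Hence we may replace $e$ by $(\alpha-\bar\omega)^{-2}g_\alpha$ in the last column of $D_\infty$. This gives
\begin{equation}\label{Dinf}
D_\infty(\alpha)=\frac{\delta(\alpha)\Lambda(g_\alpha)}{(\alpha-\bar\omega)^2}=\frac{\delta(\alpha)(\omega-\alpha)}{(\alpha-\bar\omega)^2}\,\Phi(\alpha),
\end{equation}
where
$$\Phi(\alpha)=F(\alpha)+(\alpha+\omega-2\bar\omega)\|e\|^2 .$$

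{\bf Step 3.} \emph{A zero in the upper half-plane.} Put $s=\|e\|^{-2/\ell}$. As $\omega\to x$, we have $s\to0$ and
$$s^\ell\,\Phi(\alpha_0+su)\longrightarrow\gamma u^{-\ell}-(x-\alpha_0)$$
locally uniformly for $u\ne0$. The limit has a zero $u_0\ne0$. If $\alpha_0$ is real, then $\gamma/(x-\alpha_0)$ lies in $\U$, and we take for $u_0$ its principal $\ell$th root, which also lies in $\U$.

By Hurwitz's theorem, for $\omega$ close to $x$ the function $\Phi$ has a zero
$$\alpha_1=\alpha_0+s(u_0+o(1)).$$
In both cases of Lemma \ref{pole} we have $\alpha_1\in\U$. Moreover $\alpha_1$ is close to $\alpha_0$ and different from it. So $\alpha_1$ is not a critical value of $\psi$, not an eigenvalue of $B$, and not equal to $\omega$.

Fix such an $\omega$. The rational function $\Phi$ has a pole at $\alpha_0$, so it is not identically zero. By \eqref{Dinf}, $\alpha_1$ is an isolated zero of $D_\infty$.

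{\bf Step 4.} \emph{Finite $\lambda$.} On a small disk about $\alpha_1$, the functions $D_\lambda$ are analytic and converge uniformly to $D_\infty$ as $\lambda\to\infty$ in $\U$. We apply Hurwitz's theorem once more. For every $\lambda\in\U$ of sufficiently large modulus, there is $\alpha\ne\omega$ in this disk with $D_\lambda(\alpha)=0$.

Thus some nonzero function in $\W_\lambda+\C e$ is orthogonal to $\W_\alpha+\C e$. By Lemma \ref{obst}, the Frostman shift of $\phi$ at $\tau_1^{-1}(\lambda)$ fails to have the wandering property on the subspace corresponding to $\{e\}^\perp$. This subspace has codimension one.
\qed

\medskip

Corollary \ref{two} and Theorem \ref{three} together give the following characterization.

\begin{cor}
All Frostman shifts of a finite Blaschke product $\phi$ have the wandering property on $L^2_a$ if and only if the order of $\phi$ is at most two.
\end{cor}

\begin{thebibliography}{99}

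\bibitem{ARS} A. Aleman, S. Richter and C. Sundberg, \emph{Beurling's theorem for the Bergman space}, Acta Math. 177 (1996), 275--310.

\bibitem{Beu} A. Beurling, \emph{On two problems concerning linear transformations in Hilbert space}, Acta Math. 81 (1949), 239--255.

\bibitem{CDS} B. J. Carswell, P. L. Duren and M. I. Stessin, \emph{Multiplication invariant subspaces of the Bergman space}, Indiana Univ. Math. J. 51 (2002), 931--961.

\bibitem{Cow} C. C. Cowen, \emph{The commutant of an analytic Toeplitz operator}, Trans. Amer. Math. Soc. 239 (1978), 1--31.

\bibitem{DSZ} R. G. Douglas, S. Sun and D. Zheng, \emph{Multiplication operators on the Bergman space via analytic continuation}, Adv. Math. 226 (2011), 541--583.

\bibitem{GPS} E. A. Gallardo-Guti\'errez, J. R. Partington and D. Seco, \emph{On the wandering property in Dirichlet spaces}, Integral Equations Operator Theory 92 (2020), Paper No. 16.

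\bibitem{HZ} H. Hedenmalm and K. Zhu, \emph{On the failure of optimal factorization for certain weighted Bergman spaces}, Complex Variables Theory Appl. 19 (1992), 165--176.

\bibitem{KLS} D. Khavinson, T. L. Lance and M. I. Stessin, \emph{Wandering property in the Hardy space}, Michigan Math. J. 44 (1997), 597--606.

\bibitem{Ric} S. Richter, \emph{Invariant subspaces of the Dirichlet shift}, J. Reine Angew. Math. 386 (1988), 205--220.

\bibitem{Sec} D. Seco, \emph{A $z^k$-invariant subspace without the wandering property}, J. Math. Anal. Appl. 472 (2019), 1377--1400.

\bibitem{Shi} S. Shimorin, \emph{Wold-type decompositions and wandering subspaces for operators close to isometries}, J. Reine Angew. Math. 531 (2001), 147--189.

\bibitem{Tho} J. E. Thomson, \emph{The commutant of a class of analytic Toeplitz operators}, Amer. J. Math. 99 (1977), 522--529.

\end{thebibliography}

\end{document}
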